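\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\define}[1]{\textbf{#1}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{mainthm}[thm]{Main Theorem}

\title{\sf Hyperbolic Paper Planes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A \emph{paper plane} is a topological plane glued from unit equilateral
triangles, or from unit squares. With $q\ge7$ triangles at each vertex it is
a familiar model of the hyperbolic plane, and one may ask whether such a model
can ever be completed in three-space without crossing itself.
We show that it can for every even $q\ge8$: there is a properly embedded
polyhedral plane with $q$ flat equilateral triangles at each vertex.
The same holds for squares, for every even $q\ge6$, and the degree may vary
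from vertex to vertex. Thus Hilbert's theorem has no analogue for surfaces
with regular faces. For odd degrees, including $q=7$, we obtain a proper
embedding in which each triangle is creased along one altitude;
whether these creases can be avoided remains open.
\end{abstract}

\section{Introduction}

By a \define{paper plane} we mean a locally finite, edge-to-edge tiling $M$
of the topological plane in which every tile has the geometry of a unit
equilateral triangle, or every tile has that of a unit square.
The \define{degree} of a vertex is the number of tiles around it, and
$\{p,q\}$ denotes the paper plane with $q$ regular $p$-gons at each vertex.
An \define{embedding} of $M$ is a proper, injective, continuous map
$M\to\R^3$ which carries each tile isometrically onto a flat regular polygon.
The tiles are thus rigid plates, hinged along their edges.
(Neighboring tiles are allowed to be coplanar.)

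For $q\ge7$, the surface $\{3,q\}$ is a polyhedral model of the hyperbolic
plane; the case $q=7$ is usually named after Thurston~\cite{Thu,BMS}.
Anyone who builds such a model finds that the first few rings of triangles go
on easily, after which the boundary becomes very crowded. This leads to a
folklore question. Must the model eventually run into itself, even if the
triangles have no thickness? Or is there some $q\ge7$ for which it can be
continued forever?

Our Main Theorem~\ref{main} says that it can be continued forever when $q$
is even. In fact every paper plane of triangles whose degrees are even
and at least $8$ has an embedding, and so does every paper plane of squares
whose degrees are even and at least $6$. We do not settle the question for
rigid tiles of odd degree. There we prove that a single crease in each tile
is enough (Theorem~\ref{odd}).

\subsection{Curvature and area of paper planes}

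Each vertex of $\{3,q\}$ carries curvature $(6-q)\pi/3$, so for $q\ge7$ an
embedding is a complete, simply connected surface with uniformly negative
curvature. In the $C^2$ category there are no such surfaces in $\R^3$, by the
theorems of Hilbert~\cite{Hil} and Efimov~\cite{Efi}. On the other hand,
Kuiper~\cite{Kui} embedded the hyperbolic plane isometrically by a $C^1$ map
(see also~\cite{BDLTT}). Burago and Zalgaller~\cite{BZ} found piecewise linear
isometric embeddings of all compact orientable polyhedral surfaces, and
Saucan~\cite{Sau} considers noncompact ones. These constructions depend on
corrugating the surface, or on finely subdividing its faces, so they say
nothing about rigid tiles.

There is no local obstruction. Coxeter~\cite{Cox} and Gott~\cite{Gott}
described periodic embedded polyhedra with six squares, or eight triangles, at
each vertex. But these have infinite genus and only cubic area growth.
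In an embedding of $\{3,8\}$, a ball of radius $r$ must hold exponentially
many triangles, so some of them are exponentially close together.
Hinged models of finite parts of these planes, due to Irving and Segerman,
appear in~\cite{Seg}. Lander et al.~\cite{LLTTW} survey such physical and
numerical models, and remark that no general method is known for extending
them to large regions. We know of no earlier proof, for any $q\ge7$, even that
all finite discs in $\{3,q\}$ can be embedded.

Our method is to keep the surface complete at every stage. Outside a finite
core it will consist of finitely many flat sectors and half-strips. We supply
the missing angle at the next ring of vertices by inserting pairs of extra
sectors, folded almost flat in a pleat. Each pleat is so thin that it
misses everything built before. The idea of inserting sectors at
successive points of a hyperbolic surface occurs in the surgery of Shearman
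and Venkataramani~\cite{SV} on $C^{1,1}$ immersions, and that of opening a
collapsed configuration by a small motion is familiar from the study of
self-touching linkages~\cite{CDR}. We will not need any results from these
papers.

\subsection{Cells and pieces}

It is convenient to build everything from a single parallelogram, the
\define{cell}, with sides $a_0,a_1$ and smallest angle $\omega$.
We use four cells:
$$(\omega,a_0,a_1)=(\tfrac\pi2,1,1),\quad(\tfrac\pi3,1,1),\quad
(\tfrac\pi4,1,\sqrt2),\quad(\tfrac\pi6,1,\sqrt3).$$

\begin{lem}\label{cells}
A plane glued from copies of one of these cells, along sides of equal length,
is a paper plane with the same vertices. Its tiles are squares for
$\omega=\pi/2,\pi/4$ and triangles for $\omega=\pi/3,\pi/6$. In the first two
cases of the list each tile lies within a cell. In the last two, each tile is
cut into two halves, along a diagonal or an altitude, and each half lies
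within a cell.
\end{lem}
\begin{proof}
The first cell is a square, and the second is a pair of triangles.
In the other cases, the short diagonal has length $1$ and cuts the cell into
two isosceles triangles whose bases are the long sides. Two such triangles
with a common base form a unit square, or else a rhombus which consists of two
equilateral triangles, each bisected by that base.
\end{proof}

We will need to keep unbounded polygons apart even at infinity. So we
represent a point $x\in\R^3$ by $(1,x)\in\R^4$, and a \define{direction}
(a unit vector) $D$ by $(0,D)$. A \define{piece} is a triangle, a half-strip
or a plane sector. It has three linearly independent \define{generators}:
three points, two points and a direction, or one point and two directions.
Generators are labeled objects, which may be shared among pieces.
Two pieces \define{meet properly} if the cones they span in $\R^4$ intersect
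only in the cone spanned by their shared generators.
A plane $\mu\cdot(x-x_0)=0$ gives a linear function on $\R^4$, with value
$\mu\cdot D$ at the direction $D$. Thus every generator is either on the
plane or on one side of it.

\begin{lem}\label{proper}
Let $Q$ and $Q'$ be pieces.

{\rm(a)} Suppose a plane weakly separates the generators of $Q$ from those of
$Q'$, and that the generators which lie on the plane, taken all together,
are linearly independent. Then $Q$ and $Q'$ meet properly.

{\rm(b)} Suppose $Q$ and $Q'$ depend on $t$, and converge as $t\to0$ to pieces
whose cones intersect only in the cone on the limits of the shared generators.
Then $Q$ and $Q'$ meet properly for small $t$.
\end{lem}
\begin{proof}
In (a), a common point of the cones can involve only generators on the plane,
and its expression in terms of these is unique.

For (b), note that two pieces fail to meet properly exactly when some
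combination $\sum\alpha_g g-\sum\beta_{g'}g'$ lies in the linear span of the
shared generators. Here $g$ and $g'$ run over the unshared generators of $Q$
and $Q'$, and the coefficients are nonnegative with total $1$. Because the
shared generators stay independent, such relations for a sequence $t\to0$
would give one in the limit.
\end{proof}

\subsection{Skirts}

Fix one of the four cells, and read the index of $a_i$ modulo $2$.
A \define{skirt} consists of a \define{core} $C$, together with directions
$D_i$ and boundary vertices $u_i$ of $C$, indexed by $i\in\Z/2m$ with $m\ge3$.
The core is either a single point or a finite disc of cells in $\R^3$.
We write $d_i=a_iD_i$, and make two requirements.
\begin{itemize}
\item Consecutive directions make the angle $\omega$.
\item The $u_i$ travel once around the boundary of $C$, visiting every vertex
and possibly pausing there. Whenever $u_{i-1}\ne u_i$, these points are the
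ends of a boundary edge, and the vectors $e_i=u_i-u_{i-1}$ and $d_i$ span a
cell.
\end{itemize}
To the core we attach the sectors and half-strips
$$P_i=u_i+\R_{\ge0}D_i+\R_{\ge0}D_{i+1},\qquad
H_i=[u_{i-1},u_i]+\R_{\ge0}D_i,$$
where $H_i$ is present only if $u_{i-1}\ne u_i$. Glued in cyclic order along
their bounding rays, these complete $C$ to a plane tiled by cells. The total
angle is $2\pi$ at each vertex outside $C$. The pieces of the skirt are the
$P_i$, the $H_i$, and the triangles obtained by cutting each cell of $C$ along
a diagonal.

We give the sectors unit normals with alternating signs,
$$\nu_i=(-1)^i\,\frac{D_i\times D_{i+1}}{\sin\omega},$$
and note that $\nu_{i-1}\cdot D_{i+1}=-\nu_i\cdot D_{i-1}$.
We call a skirt \define{good} if
\begin{itemize}
\item[(G1)] any two of its pieces meet properly;
\item[(G2)] $\nu_{i-1}\cdot D_{i+1}>0$, or equivalently
$\nu_i\cdot D_{i-1}<0$, for all $i$;
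\item[(G3)] $\nu_{i-1}\cdot e_i>0$ and $\nu_i\cdot e_i>0$ whenever $H_i$ is
present.
\end{itemize}
The first condition implies that the skirt is embedded. The second says that
its sectors are folded alternately one way and the other, like those of a fan.
The third says that each half-strip carries us forward through the fan.

\begin{prop}\label{crown}
For any integer $j\ge1$ there is a good skirt whose core is the origin, with
total angle $2\pi+2j\omega$ there.
\end{prop}
\begin{proof}
Let $m=\pi/\omega+j$ and $\theta=\pi/m$. Since $\theta<\omega$, we can choose
$\beta\in(0,\pi/2)$ with $\cos^2\beta\cos\theta-\sin^2\beta=\cos\omega$. Put
$$D_i=(\cos\beta\cos i\theta,\ \cos\beta\sin i\theta,\ (-1)^i\sin\beta).$$
The sectors project injectively to the $2m$ sectors of angle $\theta$ in the
horizontal plane, which gives (G1). For (G2) we compute
$$(-1)^i\det(D_i,D_{i+1},D_{i+2})
=\cos^2\beta\,\sin\beta\,(2\sin\theta+\sin2\theta)>0.$$
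There are no half-strips.
\end{proof}

\section{Zigzags on the sphere}\label{sec:zig}

Seen from its apex, a pleat is a path on the unit sphere which goes back and
forth between two nearly fixed directions. In this section we construct such
paths with prescribed ends.

Fix directions $D$ and $D'$ making the angle $\omega$, and a unit normal $n$
to their plane. We call a direction \define{left} if it is near $D$, and
\define{right} if it is near $D'$. Its \define{height} $h$ is its inner
product with $n$. The \define{slack} of a left direction $X$, or of a right
direction $Y$, is
$$s(X)=\cos\omega-X\cdot D',\qquad s(Y)=\cos\omega-Y\cdot D.$$
Height and slack are local coordinates on the sphere, near $D$ and near $D'$.
Since $(X-D)\cdot D=-|X-D|^2/2$ and $(X-D)\cdot D'=-s(X)$, we have
\begin{equation}\label{inplane}
X-D=h(X)\,n+O\bigl(h(X)^2+|s(X)|\bigr),
\end{equation}
with the error term perpendicular to $n$. The same holds for $Y-D'$.
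Expanding $X\cdot Y$ gives
\begin{equation}\label{edge}
\cos\omega-X\cdot Y=s(X)+s(Y)-(X-D)\cdot(Y-D').
\end{equation}

A \define{zigzag} is a sequence of directions $Z_0,Z_1,\dots$, alternately
left and right, in which consecutive terms make the angle $\omega$.
We write $h_k$ and $s_k$ for the height and slack of $Z_k$.
Everything below depends on a small parameter $t>0$, and all estimates refer
to $t\to0$, with the number of terms held fixed.

\begin{lem}\label{chain}
Let $\xi,\eta>0$ tend to $0$ with $t$. Suppose we are given a left direction
$Z_0$ with height $O(\xi)$ and slack $O(\xi\eta)$, and numbers
$h_1,\dots,h_N$, where $h_k$ is $O(\xi)$ for even $k$ and $O(\eta)$ for odd
$k$. Then for small $t$ there is a zigzag $Z_0,\dots,Z_N$ with these heights,
depending continuously on them. Its slacks are $O(\xi\eta)$, and
$$s_k+s_{k+1}=h_kh_{k+1}+o(\xi\eta).$$
The estimates are uniform in the given bounds.
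\end{lem}
\begin{proof}
At $(X,Y)=(D,D')$, the right side of~\eqref{edge} has derivative $1$ with
respect to either slack. So by the implicit function theorem, $Z_k$ and
$h_{k+1}$ determine $Z_{k+1}$ smoothly. Say $k$ is even, and
$s_k=O(\xi\eta)$. Then~\eqref{inplane} and~\eqref{edge} give
$$s_k+s_{k+1}=h_kh_{k+1}
+O\bigl((\xi^2+\xi\eta)(\eta^2+|s_{k+1}|)\bigr).$$
Hence $s_{k+1}=O(\xi\eta)$, and the error is $O(\xi\eta(\xi+\eta)^2)$.
For odd $k$ we exchange $\xi$ and $\eta$.
\end{proof}

Subtracting two successive equations, we obtain
\begin{equation}\label{diff}
s_{k+2}-s_k=h_{k+1}(h_{k+2}-h_k)+o(\xi\eta).
\end{equation}
In the next two lemmas, $j\ge1$ is an integer, and $\lambda$ denotes a number
which may depend on $t$ but stays between two positive constants.

\begin{lem}\label{even}
Let $X$ be a left direction with height $O(t^3)$ and slack
$(\sigma+o(1))t^3$, where $\sigma>0$. Let $E$ be the left direction with
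height $t^2$ and slack $0$. For small $t$ there is a zigzag from $Z_0=X$ to
$Z_{2j}=E$, with slacks $O(t^3)$ and heights
$$h_{2k-1}=-\lambda(j+1-k)\,t,\qquad h_{2k}=\frac kj\,t^2
\qquad(1\le k\le j).$$
\end{lem}
\begin{proof}
Apply Lemma~\ref{chain} to these heights, with $\xi=t^2$ and $\eta=t$.
Summing~\eqref{diff} gives
$$s_{2j}=t^3\Bigl(\sigma-\lambda\,\frac{j+1}2+o(1)\Bigr).$$
This changes sign as $\lambda$ runs from $\sigma/(j+1)$ to $4\sigma/(j+1)$.
Where it vanishes, $Z_{2j}$ has the same height and slack as $E$.
\end{proof}

\begin{lem}\label{oddzig}
Let $E$ be a left direction with height $\xi$ and $E'$ a right direction with
height $-\eta$, both with slack $0$, where $\xi,\eta>0$ tend to $0$.
For small $t$ there is a zigzag from $Z_0=E$ to $Z_{2j+1}=E'$, with slacks
$O(\xi\eta)$ and heights
$$h_{2k}=(1+\lambda k)\,\xi,\qquad h_{2k+1}=-(j+1-k)\,\eta
\qquad(0\le k\le j).$$
\end{lem}
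\begin{proof}
Again we apply Lemma~\ref{chain}. Summing~\eqref{diff} now gives
$s_{2j}=-\xi\eta\,(\lambda j(j+3)/2+o(1))$, and so
$$s_{2j+1}=h_{2j}h_{2j+1}-s_{2j}+o(\xi\eta)
=\xi\eta\Bigl(\lambda\,\frac{j(j+1)}2-1+o(1)\Bigr).$$
This vanishes for some $\lambda$ between $1/(j(j+1))$ and $4/(j(j+1))$.
\end{proof}

\section{Operations on skirts}

We now show how to enlarge a good skirt by one ring of cells. First we turn
each direction very slightly, to make some slack. Then we replace each sector
by a pleated one which takes up that slack. Nothing in the core is moved.

Given a good skirt, let $C^+$ be the disc formed by its core $C$, the corner
cell of each sector, and the first cell of each half-strip. The corner cell of
$P_i$ has vertices
$$u_i,\qquad c_i=u_i+d_i,\qquad w_i=u_i+d_i+d_{i+1},\qquad c_i'=u_i+d_{i+1}.$$
The boundary of $C^+$ runs through $c_i,w_i,c_i'$ for each $i$ in turn.
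If $H_i$ is present, then $c_{i-1}'$ and $c_i$ are joined by a boundary edge
with vector $e_i$; otherwise they coincide. All vertices of $C$ are interior
to $C^+$. The rest of the skirt consists of a half-strip on each boundary edge
of $C^+$ and a sector at each $w_i$. The goal of this section is the following.

\begin{prop}\label{step}
Given a good skirt, assign an integer $j(x)\ge1$ to each boundary vertex $x$
of $C^+$. Then there is a good skirt with core $C^+$ whose total angle at each
such $x$ is $2\pi+2j(x)\omega$.

Each new sector comes from some old sector $P_i$. Its apex is $c_i$, $w_i$ or
$c_i'$, and its directions can be taken as close as we like to $D_i$ and
$D_{i+1}$.
\end{prop}

\subsection{Turning the directions}

Let $A_i=e_i$ if $H_i$ is present, and $A_i=-d_{i-1}$ if it is not. In either
case $A_i$ is the vector along the boundary edge of $C^+$ which arrives at
$c_i$. By (G3) or (G2), respectively,
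\begin{equation}\label{axis}
\nu_i\cdot A_i>0.
\end{equation}
We \define{turn} $D_i$ by rotating it through the angle $t^3$ about the axis
$A_i$, and call the result $D_i^*$. The sense of rotation is chosen so that
the initial velocity is a positive multiple of $V_i=(-1)^iD_i\times A_i$.

\begin{lem}\label{turn}
Measure heights and slacks with respect to $D=D_i$, $D'=D_{i+1}$ and
$n=\nu_i$. Then $D_i^*$ and $D_{i+1}^*$ have heights $O(t^3)$, and the slack
of $D_i^*$ is asymptotic to a positive multiple of $t^3$.
If $H_{i+1}$ is present, so is the slack of $D_{i+1}^*$.
If not, then $D_{i+1}^*$ has slack $0$, and its height is asymptotic to a
negative multiple of $t^3$.
\end{lem}
\begin{proof}
From the definitions,
$$V_i\cdot D_{i+1}=-\sin\omega\ \nu_i\cdot A_i,\qquad
V_{i+1}\cdot D_i=-\sin\omega\ \nu_i\cdot A_{i+1}.$$
The first is negative by~\eqref{axis}. If $H_{i+1}$ is present, the second is
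negative by (G3). Otherwise $D_{i+1}$ is rotated about $D_i$, which keeps its
slack zero, and $V_{i+1}=-a_i\sin\omega\ \nu_i$.
\end{proof}

\subsection{Pleating the sectors}

Consider one sector $P=P_i$. We drop the index, writing $u,c,w,c'$ for the
vertices of its corner cell, $D,D',n$ as in Lemma~\ref{turn}, and
$d=c-u$, $d'=c'-u$.

Let $E$ be the left direction with height $t^2$ and slack $0$.
If $H_{i+1}$ is present, let $E'$ be the right direction with height $-t^2$
and slack $0$; otherwise let $E'=D_{i+1}^*$. We \define{pleat} $P$ by
replacing the part outside its corner cell with the following pieces,
in this order:
\begin{enumerate}
\item $2j(c)$ sectors with apex $c$, along a zigzag from $D_i^*$ to $E$
given by Lemma~\ref{even};
\item a half-strip $L$ on the edge $cw$, with direction $E$;
\item $2j(w)+1$ sectors with apex $w$, along a zigzag from $E$ to $E'$
given by Lemma~\ref{oddzig};
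\item a half-strip $R$ on the edge $wc'$, with direction $E'$;
\item if $H_{i+1}$ is present, $2j(c')$ sectors with apex $c'$, along a
zigzag from $E'$ to $D_{i+1}^*$.
\end{enumerate}
The last zigzag comes from Lemma~\ref{even} with $D$ and $D'$ exchanged and
$n$ replaced by $-n$, read backwards. If $H_{i+1}$ is absent, then $c'$ is the
vertex $c_{i+1}$, and it receives its sectors when $P_{i+1}$ is pleated.
We call the pieces in this list the \define{pleating} of $P$.

We pleat every sector. For each old half-strip $H_i$, we also attach a
half-strip $H_i^*$ to the edge $c_{i-1}'c_i$, with direction $D_i^*$.

The three zigzags of a pleating join up to a single zigzag $Z_0,\dots,Z_N$
from $D_i^*$ to $D_{i+1}^*$, and $N$ is odd. So we can number all the new
directions cyclically in such a way that the index of $Z_k$ has the parity of
$i+k$. The normal $n_k$ which this numbering gives to the sector between $Z_k$
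and $Z_{k+1}$ then tends to $n$.

Since $E$ and $E'$ have slack zero, and $D_i$ was rotated about $A_i$, each new
half-strip has the same corner angles as the old one on the same edge of
$C^+$. Thus we have a skirt with core $C^+$. Each boundary vertex $x$, which
had angle $2\pi$, has gained exactly $2j(x)$ sectors. It remains to show that
this skirt is good when $t$ is small.

For vectors $U,U'$ depending on $t$, we write $U\prec U'$ if $U'-U$ is nonzero
for small $t$ and $(U'-U)/|U'-U|\to n$. This relation is transitive. It implies
that $\mu\cdot(U'-U)>0$ for small $t$, whenever $\mu$ tends to a vector having
positive inner product with $n$.

\begin{lem}\label{order}
In a pleating, $Z_k\prec Z_l$ whenever $k<l$ have the same parity.
Also $D\prec Z_k$ for even $k>0$, and $Z_k\prec D'$ for odd $k<N$.
If $H_{i+1}$ is absent, then $Z_N\prec D'$ as well.
\end{lem}
\begin{proof}
Within each of the three zigzags, the left heights increase strictly, and so
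do the right heights. The left heights in the middle zigzag are $O(t^2)$,
while those in the last are positive of order $t$. The right heights in the
first zigzag are negative of order $t$, while those in the middle are
$O(t^2)$. Hence $h_k<h_{k+2}$ for all $k$.

Now $Z_{k+2}-Z_k$ is perpendicular to $Z_{k+1}$ and to $Z_k+Z_{k+2}$, and these
two vectors converge to a basis of the plane of $P$. Therefore
$Z_k\prec Z_{k+2}$.

The direction $Z_2$ has positive height of order $t^2$ and slack $O(t^3)$, so
$D\prec Z_2$ by~\eqref{inplane}. In the same way $Z_{N-2}\prec D'$ if $H_{i+1}$
is present. If it is absent, then $Z_N$ has negative height and slack zero,
so $Z_N\prec D'$. The rest follows by transitivity.
\end{proof}

\begin{lem}\label{layers}
Let $Q$ be a sector in a pleating, with $t$ small. Apart from the generators
of $Q$ itself, all generators of earlier pieces in the pleating are strictly
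on the negative side of the plane of $Q$, and all generators of later pieces
are strictly on its positive side.
\end{lem}
\begin{proof}
Let $Q$ have directions $Z_k,Z_{k+1}$ and normal $n_k$. By Lemma~\ref{order},
$n_k\cdot Z_l$ is negative for $l<k$ and positive for $l>k+1$. It remains to
consider the points $c,w,c'$, for which $w-c=d'$ and $c'-w=-d$.

Suppose $Q$ has apex $w$. Its left direction $X$ and right direction $Y$
satisfy $D\prec X$ and $Y\prec D'$. Thus $n_k\cdot D<0<n_k\cdot D'$, so $c$ is
on the negative side and $c'$ on the positive side.

Suppose $Q$ has apex $c$. Its right direction $Y\prec D'$ has height of
order $t$, so $n_k\cdot D'=n_k\cdot(D'-Y)$ is positive of order $t$.
Its left direction is within $O(t^2)$ of $D$, so $n_k\cdot D=O(t^2)$.
Thus $w=c+d'$ and $c'=c+d'-d$ are both on the positive side.
The case of apex $c'$ is symmetric.
\end{proof}

\begin{lem}\label{g23}
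For small $t$, the new skirt satisfies {\rm(G2)} and {\rm(G3)}.
\end{lem}
\begin{proof}
Each of these inequalities concerns two consecutive sectors. If both are in
the same pleating, we use Lemma~\ref{layers}. Otherwise they are the last
sector coming from $P_{i-1}$ and the first coming from $P_i$. Their directions
and normals converge to those of $P_{i-1}$ and $P_i$, so (G2) persists.

Between these two sectors is a half-strip with edge vector $A_i$. Its
inequality for the later sector follows from~\eqref{axis}. For the earlier
sector it follows from the old (G3) if the half-strip is $H_i^*$, and from
Lemma~\ref{layers} if it is the half-strip $R$ in the pleating of $P_{i-1}$.
\end{proof}

\subsection{Keeping the pieces apart}

Every new piece has a \define{parent} among the old pieces. A triangle of $C$
is its own parent. The children of $H_i$ are $H_i^*$ and the two triangles of
its first cell. The children of $P_i$ are the pieces of its pleating and the
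two triangles of its corner cell. As $t\to0$, each new piece $Q$ converges to
a piece $Q_0$ contained in its parent.

\begin{lem}\label{g1}
For small $t$, any two new pieces $Q$ and $Q'$ meet properly.
\end{lem}
\begin{proof}
There are finitely many pairs, and we divide them into three cases.

\smallskip\noindent
\emph{The parents differ, and there is no $D_i$ which is a generator of both
$Q_0$ and $Q_0'$.}
By the old (G1), the cones of $Q_0$ and $Q_0'$ can meet only within the common
face $F$ of the parents. Each of them meets $F$ in the face spanned by those
of its generators which lie in $F$. Unless $F$ is a ray, these are generators
of $F$. If $F$ is a ray $v+\R_{\ge0}D_i$, they form a subset of $\{v,v+d_i\}$
or of $\{v+d_i,D_i\}$. In every case $Q_0$ and $Q_0'$ intersect only in the
face spanned by the generators they have in common. By assumption these are
vertices of $C^+$, and so are shared by $Q$ and $Q'$.
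Lemma~\ref{proper}(b) applies.

\smallskip\noindent
\emph{The parents differ, and $D_i$ is a generator of both $Q_0$ and $Q_0'$.}
Then $Q$ and $Q'$ are unbounded children of two of $P_{i-1}$, $H_i$, $P_i$.
Put $\mu_0=\nu_{i-1}+\nu_i$. By (G2),
$$\mu_0\cdot D_{i-1}<0,\qquad\mu_0\cdot D_i=0,\qquad\mu_0\cdot D_{i+1}>0.$$
In particular $\nu_{i-1}\ne-\nu_i$, so $\mu_0$ has positive inner product with
both $\nu_{i-1}$ and $\nu_i$. Let $\mu$ be the component of $\mu_0$
perpendicular to $D_i^*$; it tends to $\mu_0$.

Consider the pleating of $P_i$, where $Z_0=D_i^*$. We have $\mu\cdot Z_l>0$
for odd $l$ by continuity, and for even $l>0$ because $Z_0\prec Z_l$.
By continuity again, $\mu\cdot(w_i-c_i)$ and $\mu\cdot(c_i'-c_i)$ are positive.
So this pleating lies on the positive side of the plane $\mu\cdot(x-c_i)=0$,
and its only generators on that plane are $c_i$ and $D_i^*$. In the same way,
the pleating of $P_{i-1}$ lies on the negative side of the plane
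$\mu\cdot(x-c_{i-1}')=0$, with only $c_{i-1}'$ and $D_i^*$ on the plane.

If $H_i$ is absent, the two planes coincide. If it is present, then
$\mu\cdot(c_i-c_{i-1}')=\mu\cdot e_i>0$ by (G3), and $H_i^*$ lies between the
planes. In all cases, Lemma~\ref{proper}(a) applies to one of these planes.

\smallskip\noindent
\emph{The parents agree.}
If the parent is a half-strip, the limits of its children subdivide it, and
we use Lemma~\ref{proper}(b). So let the parent be a sector $P$, with the
notation of the last subsection.

Suppose both pieces belong to the pleating. If one is a sector, we separate
them by its plane; if they are $L$ and $R$, we use the plane of any sector
with apex $w$. Lemma~\ref{layers} shows that Lemma~\ref{proper}(a) applies.

Now suppose $Q$ is a triangle of the corner cell. If $Q'$ is the other
triangle, or $L$, or $R$, or a sector with apex $w$, then $Q_0$ and $Q_0'$
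belong to a subdivision of $P$, and Lemma~\ref{proper}(b) applies.
If $Q'$ is a sector with apex $c$, choose a vector $b$ in the plane of $P$ with
$b\cdot D'=0$ and $b\cdot D>0$, and consider the plane
$$(b-n)\cdot(x-c)=0.$$
The points $c$ and $w$ are on it, while $u$ and $c'$ are on its negative side.
The left direction of $Q'$ is on the positive side by continuity. So is its
right direction $Y$, because $Y\prec D'$ and
$(b-n)\cdot Y=(n-b)\cdot(D'-Y)$. Thus Lemma~\ref{proper}(a) applies.
A sector with apex $c'$ is treated symmetrically.
\end{proof}

Lemmas~\ref{g23} and~\ref{g1} complete the proof of Proposition~\ref{step}.

\section{Embedding Paper Planes}

We now repeat this operation forever, choosing the numbers of pleats to match
a given paper plane.

\begin{prop}\label{build}
Fix one of the four cells, and let $M$ be a paper plane whose tiles are of the
corresponding kind. Suppose the total angle at each vertex of $M$ has the form
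$2\pi+2j\omega$ with $j$ a positive integer. Then $M$ can be divided into
cells, as in Lemma~\ref{cells}, and there is a proper, injective, continuous
map $M\to\R^3$ which carries each cell isometrically onto a flat
parallelogram.
\end{prop}
\begin{proof}
Start with a skirt from Proposition~\ref{crown} and apply
Proposition~\ref{step} repeatedly, with any choice of the integers $j(x)$.
We obtain good skirts with cores $C_0\subset C_1\subset\cdots$, each in the
interior of the next. Their union $S$ is a plane tiled by cells, and hence a
paper plane. Since each core is embedded and is never moved again, $S$ is
mapped injectively into $\R^3$.

To make the map proper, put $\delta=\frac12\cos(\omega/2)$. At step $r\ge1$ we
keep each new direction within $2^{-r}\delta$ of the old direction it
approximates. Any sector at stage $r$ descends from an initial sector, whose
unit bisector $B$ has inner product $2\delta$ with both of its directions.
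So $B$ has inner product at least $\delta$ with the directions of all the
descendants. In each generation the apex moves by $d$, $d'$ or $d+d'$, and the
sides of a cell have length at least $1$. Thus every apex $u$ at stage $r$ has
$|u|\ge B\cdot u\ge\delta r$. Each cell added to $C_r$ to form $C_{r+1}$
contains such an apex, so a bounded set meets only finitely many cells.

It remains to choose the $j(x)$ so that $S$ is isomorphic to $M$. Subdivide all
tiles barycentrically into small triangles; each cell is a union of these.
We construct maps $\phi_r\colon C_r\to M$, each extending the last. They will
take small triangles isometrically to small triangles, respecting vertices,
edge midpoints and tile centers, and will take adjacent small triangles to
distinct adjacent ones.

Let $\phi_0$ send the origin to any vertex of $M$. Once $\phi_r$ is known, we
choose $j(x)$, at each boundary vertex $x$ of $C_r$, so that $2\pi+2j(x)\omega$
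is the angle of $M$ at $\phi_r(x)$. This determines the skirt with core $C_r$,
and hence $C_{r+1}$. We extend $\phi_r$ over $C_{r+1}$ by continuing from each
small triangle to its neighbors (making an arbitrary first choice if $r=0$).
The extension is well defined, because $C_{r+1}$ is a disc and the angle at
each of its interior points agrees with the angle at the image.

In the limit we have a local isometry $S\to M$ which preserves the tilings.
Since $S$ is complete, this is a covering map, and since $M$ is simply
connected, it is an isomorphism.
\end{proof}

\begin{mainthm}\label{main}
Let $M$ be a paper plane of triangles whose degrees are all even and at least
$8$, or a paper plane of squares whose degrees are all even and at least $6$.
Then $M$ has a proper embedding in $\R^3$ with flat, rigid tiles.
In particular, this holds for $\{3,q\}$ for every even $q\ge8$, and for
$\{4,q\}$ for every even $q\ge6$.
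\end{mainthm}
\begin{proof}
Apply Proposition~\ref{build} with $\omega=\pi/3$ or $\omega=\pi/2$. A vertex
of degree $6+2j$, or $4+2j$ respectively, has angle $2\pi+2j\omega$.
By Lemma~\ref{cells} each tile lies within a cell, and so remains flat.
\end{proof}

\section{Vertices of Odd Degree}

A pleat adds two sectors to a vertex. If the sectors are only half as wide as
the corner of a tile, then each pleat adds a single tile, and the restriction
on parity disappears. The price is that some of the folds now run through
the tiles.

\begin{thm}\label{odd}
Let $M$ be a paper plane of triangles whose degrees are all at least $7$.
Then we can choose one altitude in each triangle, and a proper, injective,
continuous map $M\to\R^3$ which carries each half-triangle isometrically onto
a flat one. The same holds for a paper plane of squares whose degrees are all
at least $5$, with one diagonal chosen in each square.
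\end{thm}
\begin{proof}
Apply Proposition~\ref{build} with $\omega=\pi/6$ or $\omega=\pi/4$. A vertex
of degree $6+j$, or $4+j$ respectively, has angle $2\pi+2j\omega$, and by
Lemma~\ref{cells} each half-tile lies within a cell.
\end{proof}

So the classical model $\{3,7\}$ can be completed with ideal paper, using at
most one straight crease in each triangle.

These creases cannot be removed by a small change in our construction, in
which each extra pair of sectors is folded almost flat. Indeed, if $q$ rigid
equilateral triangles around a vertex all lie in one plane, then $q$ angles
$\pm\pi/3$ add up to a multiple of $2\pi$, and $q$ must be even.
An embedding of odd degree would have to stack exponentially many vertex stars
which are far from flat. We do not know whether this is possible for any odd
$q\ge7$, and in particular the problem for $\{3,7\}$ with rigid triangles
remains open.

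\end{document}
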